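\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\title[Exact asymptotics of the critical mass]{Exact asymptotics of the critical mass in generalized Gross-Pitaevskii theory with the Lee-Huang-Yang correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
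The dipolar Gross-Pitaevskii functional with the Lee-Huang-Yang correction has minimizers precisely from a critical mass $\lambda_c(b)$ on, where $b>1$ is the relative strength of the dipolar interaction. We find the exact asymptotics of $\lambda_c(b)$ as $b\to1$ and as $b\to\infty$, which answers a question of Triay. As $b\to1$ it behaves like $(b-1)^{-3}|\log(b-1)|^{1/2}$, with a constant that we identify. For an arbitrary homogeneous long-range kernel, the rate of divergence lies between $(b-1)^{-3}$ and $(b-1)^{-9/2}$, and both bounds are optimal. Generic smooth kernels have the second rate, and we identify the constant for them as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Bose-Einstein condensate of dipolar particles can hold together without a trap if it contains enough particles. Such self-bound droplets have been observed with magnetic atoms \cite{Schmitt} and with polar molecules \cite{Zhang}. In the usual model \cite{Petrov,Baillie,Bisset}, the attractive part of the dipole-dipole interaction binds the gas and the Lee-Huang-Yang (LHY) correction keeps its density finite. In suitable units the energy is
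\begin{equation}\label{eq:GP}
\cE_b(\psi)=\int_{\R^3}|\nabla\psi|^2+\frac12\int_{\R^3}|\psi|^4+\frac b2\int_{\R^3}(K\ast|\psi|^2)|\psi|^2+\frac25\int_{\R^3}|\psi|^5,
\end{equation}
for $\psi\in H^1(\R^3)$. The parameter $b$ compares the long-range interaction with the contact repulsion. The kernel is the principal value of
\begin{equation}\label{eq:K}
K(x)=\frac{\Omega(x/|x|)}{|x|^3},\qquad \Omega\in C(\Sp)\ \text{even},\qquad \int_{\Sp}\Omega=0,\qquad \inf\widehat K=-1.
\end{equation}
For dipoles aligned with a unit vector $\e$ one has $\Omega_{\rm dip}(\omega)=\frac{3}{4\pi}(1-3(\omega\cdot\e)^2)$. Other anisotropies are realized with molecules dressed by microwaves \cite{Zhang}.

The energy is nonnegative if $b\le1$. For $b>1$, Triay \cite[Theorem 1]{Triay} proved that $\cE_b$ has a minimizer of mass $\int|\psi|^2=\lambda>0$ if and only if $\lambda\geq\lambda_c(b)$, where
\begin{equation}\label{eq:lc}
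\lambda_c(b)=\inf\Big\{\int_{\R^3}|\psi|^2\ \Big|\ \cE_b(\psi)<0\Big\}.
\end{equation}
For multiples of the dipolar kernel and $\lambda\ne\lambda_c(b)$, this was shown independently by Luo and Stylianou \cite{LuoSty}, who also estimate the critical mass. Triay's theorem includes the bound $\lambda_c(b)\geq3\pi\sqrt{10}\,(b-1)^{-5/2}$, and he asks for the exact asymptotics of $\lambda_c(b)$ as $b\to1$ and as $b\to\infty$. We know of no answer in the literature.

In this paper we solve the problem $b\to\infty$ for every kernel \eqref{eq:K}. We solve the problem $b\to1$ for the dipolar kernel, for all other spherical harmonics of degree two, and for generic smooth kernels. The exponent $5/2$ is never the correct one as $b\to1$. Indeed, the interaction is then attractive only for wave vectors whose direction is close to a minimum of $\widehat K$, and this favors long filaments or wide sheets. In particular, the upper bound $\lambda_c(b)\le84.437\,(b-1)^{-5/2}$ stated in \cite{Triay} for the dipolar kernel is incorrect. The existence result of \cite{Triay} is not affected, and our proofs use only the definition \eqref{eq:lc}.

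The closest analysis concerns large ferromagnetic domains, a sharp interface problem with the same dipolar term. There, Kn\"upfer and Nolte \cite{KnuNol} found a scaling law with a logarithm. Kn\"upfer and Stantejsky \cite{KnuSta} derived a local one-dimensional limit energy for configurations whose rescaled supports are bounded. Our logarithm has the same origin, but we need no assumption on the supports. We write the interaction as an average over one-dimensional projections, a device used by Carrillo and Shu \cite{CarShu} for anisotropic Riesz energies, and we slice the local energy along the same projections.

\section{Main results}

We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, and $d\omega$ is the surface measure on $\Sp$. We recall from \cite[Chapter 4]{Duo} that $\widehat K$ is homogeneous of degree zero, with $\widehat K(\xi)=-\int_{\Sp}\Omega(\omega)\log|\xi\cdot\omega|\,d\omega$ for $|\xi|=1$, and that $\Omega\mapsto\widehat K$ is an isomorphism of the space of smooth even functions of mean zero on $\Sp$. Thus
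\[
m:=1+\widehat K
\]
is continuous, even, nonnegative and of mean one on $\Sp$. We set
\[
Z=\{\omega\in\Sp\mid m(\omega)=0\}\neq\emptyset,\qquad D_m(\rho)=\frac1{(2\pi)^3}\int_{\R^3}m\,|\widehat\rho\,|^2 .
\]
Given $\e\in\Sp$, we denote by $\Gamma_\e$ the great circle orthogonal to $\e$. We take $\e$ as third axis and write $x=(y,z)$ and $\xi=(\xi_\perp,\xi_3)$.

Our results involve three constants. The first one is the best constant in an inequality of Gagliardo-Nirenberg type,
\begin{equation}\label{eq:linf}
\lambda_\infty=c_0\inf_{\psi\ne0}\frac{\|\psi\|_2^2\,\|\nabla\psi\|_2^3\,\|\psi\|_5^5}{\big(-\int(K\ast|\psi|^2)|\psi|^2\big)_+^{5/2}},\qquad c_0=2\Big(\frac{10}3\Big)^{3/2}.
\end{equation}
The other two are built from the local problems
\[
\cL_d(v)=\int_{\R^d}\Big(|\nabla v|^2-\frac12|v|^4+\frac25|v|^5\Big),\qquad E_d(n)=\inf_{\int|v|^2=n}\cL_d(v).
\]
The constant for filaments does not depend on $K$ and is given by
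\begin{equation}\label{eq:A}
A=\min_{0<\nu<25/216}\ \frac4\nu\int_0^\infty\big(\nu n+E_2(n)\big)_+^{1/2}\,dn .
\end{equation}
For sheets, fix $\e\in Z$. A finite measure on $\R^3$ is called \emph{layered} if it is a countable sum $\mu=\sum_jn_j\otimes\delta_{z_j}$, with $0\le n_j\in L^1(\R^2)$ and distinct heights $z_j$. We define
\begin{equation}\label{eq:B}
\cG(\mu)=\frac12D_m(\mu)+\sum_j\int_{\R^2}E_1(n_j),\qquad B=\inf\{\mu(\R^3)\mid\mu\text{ layered},\ \cG(\mu)<0\}.
\end{equation}

\begin{theo}[The dipolar gas]\label{theo:dip}
For $\Omega=\Omega_{\rm dip}$ we have
\[
\lambda_c(b)\sim A\sqrt{\frac3{8\pi}}\ \frac{|\log(b-1)|^{1/2}}{(b-1)^3}\quad\text{as }b\to1,\qquad\lambda_c(b)\sim\frac{\lambda_\infty}{b^{5/2}}\quad\text{as }b\to\infty.
\]
\end{theo}

Here $m(\omega)=3(\omega\cdot\e)^2$ and $\Omega(\e)=-3/(2\pi)$, so this is a special case of the next two theorems. In what follows, $c$ and $C$ are positive constants that may depend on $K$ but not on $b$.

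\begin{theo}[Arbitrary kernels]\label{theo:gen}
Let $K$ satisfy \eqref{eq:K}.
\begin{enumerate}[label=(\roman*)]
\item We have $0<\lambda_\infty<\infty$ and $\lambda_c(b)=\lambda_\infty b^{-5/2}(1+O(1/b))$ as $b\to\infty$.
\item For every $b>1$,
\begin{equation}\label{eq:univ}
\lambda_c(b)\geq\frac A{\sqrt{4\pi}}\,\frac{\sqrt b}{(b-1)^3},
\end{equation}
and $A/\sqrt{4\pi}$ is the largest constant for which this holds for all kernels. In the other direction, $\lambda_c(b)\le C(b-1)^{-9/2}$ for $b$ close to $1$.
\item Let $b$ be close to $1$. If $Z$ contains a great circle, then $\lambda_c(b)\le C(b-1)^{-3}|\log(b-1)|^{1/2}$. If it does not, then $\lambda_c(b)\geq c(b-1)^{-3-\beta}$ for some $\beta=\beta(K)>0$. If $Z$ is disjoint from some great circle, then $\lambda_c(b)\geq c(b-1)^{-9/2}$.
\item There are a smooth $\Omega$ and $\beta>0$ such that $c(b-1)^{-3-\beta}\le\lambda_c(b)\le C(b-1)^{-4}$ for $b$ close to $1$.
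\end{enumerate}
\end{theo}

Lemma \ref{lem:local} below gives $A/\sqrt{4\pi}>187$. Hence, for every $b>1$, the right side of \eqref{eq:univ} exceeds both bounds stated in \cite{Triay}. If $\Omega$ is symmetric about an axis, then $m$ is constant on the equator, and the exponent of divergence is $3$ or $9/2$ by (ii) and (iii). Part (iv) shows that this alternative fails for general kernels.

\begin{theo}[Exact asymptotics as $b\to1$]\label{theo:exact}
Let $K$ satisfy \eqref{eq:K}.
\begin{enumerate}[label=(\roman*)]
\item Assume that $Z=\Gamma_\e$ and that $m(\omega)\geq c\,(\omega\cdot\e)^2\dist(\omega,F)^k$ for some nonempty finite set $F\subset\Sp$ and some $k\geq0$. Then $\Omega(\e)<0$ and
\[
\lambda_c(b)\sim\frac A2\,|\Omega(\e)|^{1/2}\,\frac{|\log(b-1)|^{1/2}}{(b-1)^3}.
\]
\item Assume that $Z=\Gamma_\e$ and that $J:=\frac1{4\pi}\int_{\Sp}m(\omega)|\omega\cdot\e|^{-3}d\omega<\infty$. Then
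\[
\lambda_c(b)\sim A\sqrt{\frac J{4\pi}}\,\frac1{(b-1)^3}.
\]
\item Assume that $Z=\{\pm\e\}$ and that $m|_{\Sp}$ is $C^2$ near $\e$, with positive definite Hessian at $\e$. Then $0<B<\infty$ and
\[
\lambda_c(b)\sim\frac B{(b-1)^{9/2}}.
\]
If $m(\xi)=q(\xi_\perp)/|\xi|^2$ for a quadratic form $q$, one layer suffices in \eqref{eq:B}, so that $B$ is the critical mass of
\begin{equation}\label{eq:single}
n\mapsto\frac1{16\pi^2}\int_{\R^2}\frac{q(\zeta)}{|\zeta|}\,|\widehat n(\zeta)|^2d\zeta+\int_{\R^2}E_1(n).
\end{equation}
\end{enumerate}
\end{theo}

The hypothesis of (iii) says that $\widehat K$ has a unique and nondegenerate minimum on the projective plane. It holds for an open dense set of smooth $\Omega$. If $\Omega$ is a spherical harmonic of degree two, then $m|_{\Sp}$ is a nonnegative quadratic form of rank one or two, and (i) or (iii) applies. If $m$ is real-analytic and $Z=\Gamma_\e$, then the analytic function $m(\omega)/(\omega\cdot\e)^2$ either has finitely many zeros or vanishes on $\Gamma_\e$. In the first case (i) applies, by the \L ojasiewicz inequality, and in the second case (ii) applies. We do not determine the exact asymptotics as $b\to1$ for the remaining kernels.

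\section{Proof of Theorem \ref{theo:gen}}

For $u\in H^1(\R^3)$ and $\rho=|u|^2$ we write
\[
M=\int\rho,\qquad T=\int|\nabla u|^2,\qquad P=\int\rho^2,\qquad Q=\int\rho^{5/2},\qquad D=D_m(\rho).
\]
We use the letters $M,T,P,Q$ in dimension $d=1,2$ too. We will need the inequalities
\begin{equation}\label{eq:GN}
P\le M^{1/3}Q^{2/3}\ \ (\text{any }d),\qquad P\le M^{3/2}T^{1/2}\ \ (d=1),\qquad P\le\pi^{-1}MT\ \ (d=2).
\end{equation}
They follow from H\"older's inequality, from $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$, and from $4\pi\|\rho\|_2^2\le\|\nabla\rho\|_1^2$, respectively.

\subsection{Scaling and the limit $b\to\infty$}

Let $\psi=(b-1)\,u((b-1)^{3/2}\,\cdot)$ and $g=b/(b-1)$. Then $\cE_b(\psi)=(b-1)^{1/2}\cF_g(u)$ with
\[
\cF_g(u)=\cL_3(u)+\frac g2D=T-\frac12I+\frac25Q,\qquad I=P-gD.
\]
Therefore
\begin{equation}\label{eq:Lambda}
\lambda_c(b)=(b-1)^{-5/2}\Lambda(g),\qquad\Lambda(g)=\inf\{M\mid\cF_g(u)<0\},
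\end{equation}
and the limit $b\to1$ becomes $g\to\infty$.

The function $au(\cdot/r)$ has mass $a^2r^3M$. It has negative energy if and only if $r^{-2}T<\frac12a^2I-\frac25a^3Q$. If $I>0$, the infimum of the mass under this condition corresponds to $a=I/(2Q)$ and $r^{-2}T=\frac3{10}a^2I$. This gives
\begin{equation}\label{eq:W}
\Lambda(g)=\inf_{u\ne0}\cW_m(u),\qquad\cW_m(u):=c_0\,\frac{MT^{3/2}Q}{(P-gD)_+^{5/2}} .
\end{equation}
The quotient $\cW_m$ is invariant under $u\mapsto au(\cdot/r)$. With the above values of $a$ and $r$, the rescaled function satisfies
\begin{equation}\label{eq:bal}
P-gD=2Q,\qquad T=\tfrac35Q,\qquad\text{and hence}\qquad\cF_g(u)=0,\qquad\cW_m(u)=M.
\end{equation}

The same computation applied to $\cE_b$ gives
\[
\lambda_c(b)^{-2/5}=\sup_{u\neq0}\frac{\big(b(P-D)-P\big)_+}{(c_0MT^{3/2}Q)^{2/5}},\qquad\text{while}\qquad\lambda_\infty^{-2/5}=\sup_{u\neq0}\frac{(P-D)_+}{(c_0MT^{3/2}Q)^{2/5}} .
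\]
Multiplying $P\le CM^{1/2}T^{3/2}$ by $P^{3/2}\le M^{1/2}Q$, we get $P^{5/2}\le CMT^{3/2}Q$. Hence $\lambda_\infty>0$ and $|\lambda_c(b)^{-2/5}-b\lambda_\infty^{-2/5}|\le C$. We show in Section \ref{sec:upper} that $\lambda_c(b)$ is finite for $b$ close to $1$, which implies $\lambda_\infty<\infty$. This proves (i).

\subsection{A lower bound for every kernel}

The first lemma gathers what we need about the local problems. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem:local}
Let $d\in\{1,2\}$.
\begin{enumerate}[label=(\alph*)]
\item The function $E_d(n)/n$ is nonpositive, nonincreasing, and tends to $-25/216$ as $n\to\infty$. In particular $E_d$ is nonincreasing and subadditive. Moreover,
\begin{equation}\label{eq:Lip}
|E_d(n)-E_d(\tilde n)|\le C\min\big(1,\sqrt{n+\tilde n}\big)\,|n-\tilde n|.
\end{equation}
\item The minimum in \eqref{eq:A} is attained, $A\geq\frac43(20\pi)^{3/2}$, and
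\[
A=\inf\Big\{\int_\R n\ \Big|\ 0\le n\in H^1(\R)\cap L^1(\R),\ \int_\R\big(|n'|^2+E_2(n)\big)<0\Big\}.
\]
The infimum is unchanged if one requires $n\in C_c^\infty(\R)$.
\item For $0\le n\in C_c^\infty(\R^{3-d})$ and $\varepsilon>0$ there is $0\le\sigma\in C_c^\infty(\R^d\times\R^{3-d})$ such that $\sqrt\sigma$ is Lipschitz and
\[
\int_{\R^d}\sigma(\cdot,t)=n(t),\qquad\int_{\R^{3-d}}\cL_d\big(\sqrt{\sigma(\cdot,t)}\big)dt\le\int_{\R^{3-d}}E_d(n)+\varepsilon.
\]
\end{enumerate}
\end{lem}

Let $n_\omega(t)=\int_{x\cdot\omega=t}\rho$ be the line density in the direction $\omega\in\Sp$. Since $\widehat{n_\omega}(t)=\widehat\rho(t\omega)$, polar coordinates and Plancherel's identity give
\begin{equation}\label{eq:Radon}
D_m(\rho)=\frac1{8\pi^2}\int_{\Sp}m(\omega)\,\|n_\omega'\|_{L^2(\R)}^2\,d\omega .
\end{equation}

\begin{lem}\label{lem:slice}
Let $m\geq0$ be any even symbol, homogeneous of degree zero and continuous on $\Sp$, with mean $\overline m>0$ on $\Sp$. Then $\cW_m(u)\geq A\sqrt{g\overline m/4\pi}$ for all $g>0$ and all $u\neq0$.
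\end{lem}

\begin{proof}
By \eqref{eq:W} it is enough to bound $M$ from below when $\cF_g(u)<0$. Let $\kappa=g\overline m/4\pi$. Dropping the derivative of $u$ in the direction $\omega$, we have $\cL_3(u)\geq\int_\R E_2(n_\omega)$ for every $\omega$. Thus \eqref{eq:Radon} gives
\[
0>\cF_g(u)\geq\int_{\Sp}\Big(\int_\R\kappa|n_\omega'|^2+E_2(n_\omega)\Big)\frac{m(\omega)\,d\omega}{4\pi\overline m}.
\]
The inner integral is negative for some $\omega$. Lemma \ref{lem:local}(b), applied to $n_\omega(\sqrt\kappa\,\cdot)$, gives $M\geq A\sqrt\kappa$.
\end{proof}

With $\overline m=1$ and \eqref{eq:Lambda}, this proves \eqref{eq:univ}.

\subsection{Upper bounds}\label{sec:upper}

For $s>0$ let $m_s(\xi)=m(\xi_\perp,s\xi_3)$, and let $H(s)$ be the mean of $m_s$ on $\Sp$. The next lemma describes $m$ near its zeros, using only the continuity of $\Omega$.

\begin{lem}\label{lem:symbol}
If $\e\in Z$, then $\int_{\Sp}m(\omega)|\omega_\perp|^{-3}d\omega<\infty$. If $\Gamma_\e\subset Z$, then $\Omega(\e)\le0$ and, for every even $\Phi\in C(\Sp)$,
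\begin{equation}\label{eq:conc}
\frac1{4\pi}\int_{\Sp}m_s\Phi=\big(2\pi|\Omega(\e)|\,\Phi(\e)+o(1)\big)\,s^2\log\frac1s\qquad\text{as }s\to0.
\end{equation}
If in addition $J<\infty$, the left side equals $(J\Phi(\e)+o(1))s^2$.
\end{lem}

\begin{proof}
Extend $\Phi$ to be homogeneous of degree zero. The mean of $m_s\Phi$ on $\Sp$ is its integral against the standard Gaussian measure. Rescaling $\xi_3$ and returning to polar coordinates, we find
\begin{equation}\label{eq:cv}
\frac1{4\pi}\int_{\Sp}m_s\Phi=\frac{s^2}{4\pi}\int_{\Sp}\frac{m(\omega)\,\Phi(s\omega_\perp,\omega_3)}{(s^2|\omega_\perp|^2+\omega_3^2)^{3/2}}\,d\omega .
\end{equation}
The last assertion follows by dominated convergence. The Gaussian representation also gives
\[
H(s)=1+\mathrm{p.v.}\!\int_{\R^3}K(x)e^{-(|y|^2+s^2z^2)/2}dx=1-\frac12\int_{\Sp}\Omega(\omega)\log(|\omega_\perp|^2+s^2\omega_3^2)\,d\omega.
\]
Since $\Omega$ has mean zero, we obtain
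\begin{equation}\label{eq:Hprime}
sH'(s)=-\int_{\Sp}\frac{\Omega(\omega)\,s^2\omega_3^2}{|\omega_\perp|^2+s^2\omega_3^2}\,d\omega=\int_{\Sp}\frac{\Omega(\omega)\,|\omega_\perp|^2}{|\omega_\perp|^2+s^2\omega_3^2}\,d\omega .
\end{equation}

Let $\e\in Z$. As $s\to\infty$ we have $H(s)\to m(\e)=0$, and the last integral is $O(1/s)$. Hence $sH(s)$ stays bounded. The first assertion follows from \eqref{eq:cv} with $\Phi=1$, by monotone convergence.

Let $\Gamma_\e\subset Z$, so that $H(s)\to0$ as $s\to0$. The weight $\omega_3^2/(|\omega_\perp|^2+s^2\omega_3^2)$ has integral $4\pi\log(1/s)+O(1)$, and it is uniformly bounded outside any neighborhood of $\pm\e$. Therefore \eqref{eq:Hprime} and an integration give
\[
sH'(s)=(-4\pi\Omega(\e)+o(1))\,s^2\log\frac1s,\qquad H(s)=(-2\pi\Omega(\e)+o(1))\,s^2\log\frac1s .
\]
This proves $\Omega(\e)\le0$ and \eqref{eq:conc} for $\Phi=1$. Differentiating \eqref{eq:cv} with $\Phi=1$, we get
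\[
\frac3{4\pi}\int_{\Sp}m_s|\omega_\perp|^2=2H(s)-sH'(s)=o\Big(s^2\log\frac1s\Big).
\]
The general case follows, because $m_s\geq0$ and $|\Phi(\omega)-\Phi(\e)|\le\varepsilon+C_\varepsilon|\omega_\perp|^2$ for every $\varepsilon>0$.
\end{proof}

\subsubsection*{Filaments}
Assume that $\Gamma_\e\subset Z$. We show that
\begin{equation}\label{eq:upfil}
\limsup_{g\to\infty}\frac{\Lambda(g)}{\sqrt{g\log g}}\le\frac A2|\Omega(\e)|^{1/2},\qquad\limsup_{g\to\infty}\frac{\Lambda(g)}{\sqrt g}\le A\sqrt{\frac J{4\pi}} .
\end{equation}
By Lemma \ref{lem:local}(b) and (c), there is $0\le\sigma\in C_c^\infty(\R^3)$, with mass as close to $A$ as we like, such that
\[
\int_\R\cL_2\big(\sqrt{\sigma(\cdot,z)}\big)dz+\|n'\|_2^2<0,\qquad n(z)=\int_{\R^2}\sigma(y,z)dy.
\]
The function $u(y,z)=\sqrt{\sigma(y,sz)}$ has mass $s^{-1}\int\sigma$, and
\[
s\,\cF_g(u)=\int_\R\cL_2\big(\sqrt{\sigma(\cdot,z)}\big)dz+s^2\|\partial_z\sqrt\sigma\|_2^2+\frac g2D_{m_s}(\sigma).
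\]
By \eqref{eq:Radon} and \eqref{eq:conc}, $D_{m_s}(\sigma)=(|\Omega(\e)|\,\|n'\|_2^2+o(1))s^2\log(1/s)$. Take $s^{-2}=\frac a4g\log g$ with $a>|\Omega(\e)|$. Then $\frac g2D_{m_s}(\sigma)\to a^{-1}|\Omega(\e)|\,\|n'\|_2^2$, so $\cF_g(u)<0$ for large $g$. This gives the first bound. If $J<\infty$, take $s^{-2}=gJ/4\pi$. Then $\frac g2D_{m_s}(\sigma)\to\|n'\|_2^2$, which gives the second bound.

If $m$ is smooth and supported close to $\pm\e$, then $J$ is as close to $1$ as we like. So the constant in \eqref{eq:univ} is optimal.

\subsubsection*{Sheets}
Let $K$ be arbitrary and $\e\in Z$. We show that
\begin{equation}\label{eq:upsheet}
\limsup_{g\to\infty}g^{-2}\Lambda(g)\le B<\infty .
\end{equation}
By Lemma \ref{lem:symbol} and polar coordinates,
\begin{equation}\label{eq:dom}
\int_{\R^3}m(\xi)(1+|\xi_\perp|)^{-4}d\xi<\infty .
\end{equation}
Take $0\le n\in C_c^\infty(\R^2)$ with $\int E_1(n)<0$. Then $\cG(n(\cdot/t)\otimes\delta_0)=\frac t2D_m(n\otimes\delta_0)+t^2\int E_1(n)$ is negative for large $t$, so $B<\infty$.

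Let now $\mu$ be layered with $\cG(\mu)<0$. Convolve the $n_j$ with a probability density $\phi\in C_c^\infty(\R^2)$. This does not increase $D_m$, so by \eqref{eq:Lip} the energy stays negative if $\phi$ is concentrated enough. For fixed $\phi$, the resulting energy is a continuous function of $(n_j)\in\ell^1(L^1)$, by \eqref{eq:Lip} and \eqref{eq:dom}. After truncation we may therefore assume, without increasing the mass, that there are finitely many $n_j$, all in $C_c^\infty(\R^2)$.

Let $\sigma_j(y,z)$ be given by Lemma \ref{lem:local}(c) with $d=1$, with errors adding up to $\varepsilon<|\cG(\mu)|$. Set
\[
u(y,z)^2=\sum_j\sigma_j(y/g,\,z-gz_j).
\]
The mass of $u$ is $g^2\mu(\R^3)$. For large $g$ the terms have disjoint supports, and so $\limsup g^{-2}\cL_3(u)\le\sum_j\int E_1(n_j)+\varepsilon$. By homogeneity, $g^{-1}D_m(u^2)=D_m(\mu_g)$ with $\mu_g=g\,u(g\,\cdot)^2$. We have
\[
\widehat{\mu_g}(\xi)=\sum_je^{-iz_j\xi_3}\,\widehat{\sigma_j}(\xi_\perp,\xi_3/g)\to\widehat\mu(\xi),\qquad|\widehat{\mu_g}(\xi)|\le C(1+|\xi_\perp|)^{-2}.
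\]
By \eqref{eq:dom}, $D_m(\mu_g)\to D_m(\mu)$. Hence $\cF_g(u)<0$ for large $g$. This proves \eqref{eq:upsheet}, and completes the proof of (ii) and of the first assertion of (iii).

\subsection{Lower bounds when $Z$ contains no great circle}

Let $g$ be large. We call $u$ \emph{almost optimal} if $u\geq0$, $u\neq0$, \eqref{eq:bal} holds and $M\le\Lambda(g)+1$. Such functions exist by \eqref{eq:W}, since $\cW_m(|u|)\le\cW_m(u)$. We fix one and set $\tau=P/M$. By \eqref{eq:bal} and \eqref{eq:GN},
\begin{equation}\label{eq:apriori}
\max(T,Q,gD)\le P\le M,\qquad\tfrac53T=Q\geq\tau^{3/2}M.
\end{equation}
By \eqref{eq:Radon} there is $\omega_0\in\Sp$ with $\|n_{\omega_0}'\|_2^2\le2\pi D$. Applying \eqref{eq:GN} on the planes orthogonal to $\omega_0$ gives $P\le\|n_{\omega_0}\|_\infty T$. Since $\|n\|_\infty^3\le C\|n\|_1\|n'\|_2^2$ on $\R$, we obtain
\begin{equation}\label{eq:tau}
1\le\|n_{\omega_0}\|_\infty^3\le C\tau M^2/g .
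\end{equation}

\subsubsection*{The case where $Z$ is disjoint from a great circle}
Then $m\geq c$ on $\Gamma_\omega$ for all $\omega$ in some spherical cap. We have $\int_{\Sp}\int_{\omega^\perp}|\xi|f(\xi)\,d\xi\,d\omega=2\pi\int_{\R^3}f$ for all $f\geq0$. Hence some $\omega$ in this cap satisfies $\int_{\omega^\perp}|\xi||\widehat\rho\,|^2\le CD$. The restriction of $\widehat\rho$ to $\omega^\perp$ is the Fourier transform of $n(y)=\int_\R\rho(y+t\omega)dt$, $y\in\omega^\perp$. The embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ thus gives $\|n\|_4^2\le CD$. Applying \eqref{eq:GN} on the lines parallel to $\omega$, and then the Cauchy-Schwarz inequality, we get $P^2\le T\int n^3$. Therefore
\[
P\le\int n^3\le M^{1/3}\|n\|_4^{8/3}\le CM^{1/3}(P/g)^{4/3},
\]
that is,
\begin{equation}\label{eq:lowsheet}
\tau M^2\geq cg^4 .
\end{equation}
Since $\tau\le1$, we conclude that $\Lambda(g)\geq cg^2$.

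\subsubsection*{The general case}
For a real even $f\in C^\infty(\Sp)$ and $0<\alpha<3$, let $V_{f,\alpha}$ be the inverse Fourier transform of $f(\xi/|\xi|)|\xi|^{\alpha-3}$. It is real, homogeneous of degree $-\alpha$ and smooth away from the origin. A dyadic decomposition in $|\xi|$ shows that it is jointly continuous in $\alpha$ and $x\ne0$. In polar coordinates one finds
\[
V_{f,1}(x)=\frac1{8\pi^2}\int_{\Gamma_x}f\qquad\text{for }|x|=1.
\]
If $Z$ contains no great circle, then by compactness there is such an $f\geq0$, supported in $\Sp\setminus Z$, with positive integral on every great circle. So we can fix $\alpha\in(1,3/2)$ such that $V_{f,\alpha}(x)\geq c|x|^{-\alpha}$.

Divide $\R^3$ into cubes $C_j$ of side $\tau^{-1/2}$. From $P\le(\int u^{10/3})^{3/5}Q^{2/5}$, \eqref{eq:apriori} and the Sobolev inequality in each cube, we get
\[
P\le\int u^{10/3}\le C\sup_j\Big(\int_{C_j}\rho\Big)^{2/3}(T+\tau M)\le CP\sup_j\Big(\int_{C_j}\rho\Big)^{2/3}.
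\]
Thus some cube carries a mass at least $c$. Splitting the Fourier integral at $|\xi|=r$ and using $f^2\le Cm$, we obtain
\[
c\tau^{\alpha/2}\le\|V_{f,\alpha}\ast\rho\|_\infty\le C\big(Mr^\alpha+D^{1/2}r^{\alpha-3/2}\big).
\]
As $D\le\tau M/g$, the choice $r^3=\tau/(gM)$ gives $\tau^{\alpha/2}g^\alpha\le CM^{3-\alpha}$. By \eqref{eq:tau}, $\tau\geq cg/M^2$, and hence $M\geq cg^{\alpha/2}$. This proves (iii) with $\beta=(\alpha-1)/2$.

\subsection{A kernel with an intermediate rate}

Let $\alpha=15/8$. We first construct $f$ such that $V_{f,\alpha}>0$ and $f$ vanishes on an open set meeting every great circle.

Let $\eta$ be small, and draw $N=\lceil\eta^{-1}\log^2\eta\rceil$ independent uniform points $\omega_i\in\Sp$. For $x\in\Sp$ and $\eta\le t\le1$, the number of $i$ with $|x\cdot\omega_i|\le t$ has mean $Nt$. By Chernoff's inequality it lies in $[Nt/2,2Nt]$, except with probability at most $2e^{-N\eta/8}$. So there is a configuration for which this holds for all $t=2^j\eta\le1$, $j\geq0$, and all $x$ in an $\eta$-net of $O(\eta^{-2})$ points. We keep a maximal $\eta$-separated subfamily of the pairs $\pm\omega_i$. Then, for every $x\in\Sp$,
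\begin{equation}\label{eq:points}
\min_i|x\cdot\omega_i|\le3\eta,\qquad\sum_i(\eta+|x\cdot\omega_i|)^{-\alpha}\le CN\eta^{1-\alpha},
\end{equation}
with $C$ independent of $\eta$. In particular, the union $U$ of the open caps of radius $4\eta$ centered at the points $\pm\omega_i$ meets every great circle.

Let $\chi_i$ be an even cut-off, equal to $1$ within distance $4\eta$ of $\pm\omega_i$ and to $0$ beyond distance $5\eta$. Set
\[
f=\prod_i(1-\chi_i)=1-\sum_if_i,\qquad f_i=\chi_i\prod_{l<i}(1-\chi_l).
\]
Then $f=0$ on $U$. The caps have bounded overlap, so the derivatives of $f_i$ of order $l$ are $O(\eta^{-l})$. The dyadic piece $|\xi|\simeq2^j$ of $f_i(\xi/|\xi|)|\xi|^{\alpha-3}$ is therefore a bump of height $2^{j(\alpha-3)}$, adapted to boxes of length $2^j$ along $\omega_i$ and width $2^j\eta$. Integrating by parts, we get for $|x|=1$
\[
|V_{f_i,\alpha}(x)|\le C\sum_{j\in\Z}\frac{2^{j\alpha}\eta^2}{\big(1+2^j(\eta+|x\cdot\omega_i|)\big)^2}\le C\eta^2(\eta+|x\cdot\omega_i|)^{-\alpha}.
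\]
By \eqref{eq:points}, the sum over $i$ is $O(\eta^{2-\alpha}\log^2\eta)$. As $V_{1,\alpha}$ is a positive multiple of $|x|^{-\alpha}$, we can fix $\eta$ so small that $V_{f,\alpha}>0$.

Now choose a smooth even $m\geq0$ of mean one with $\{m>0\}=U$. It comes from a smooth $\Omega$, and $Z$ contains no great circle, so the lower bound in (iv) follows from (iii). The function $V=V_{f,\alpha}\ast e^{-|x|^2}$ is comparable to $(1+|x|)^{-\alpha}$ and satisfies $|\nabla V|\le C(1+|x|)^{-\alpha-1}$. Moreover $m\widehat V=0$. For $u^2=Ve^{-|x|^2/R^2}$ and $R\geq1$ we thus have
\[
T+Q\le C,\qquad P\geq c,\qquad M\le CR^{9/8},\qquad D=D_m(u^2-V)\le C\|u^2-V\|_2^2\le CR^{-3/4}.
\]
If $R$ is a large multiple of $g^{4/3}$, then $gD\le P/2$, and \eqref{eq:W} gives $\Lambda(g)\le Cg^{3/2}$. This proves (iv). \qed

\section{Proof of Theorem \ref{theo:exact}}

The upper bounds are \eqref{eq:upfil} and \eqref{eq:upsheet}. We prove the matching lower bounds.

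\subsection{The case where $Z$ is a great circle}

We smooth an almost optimal function $u$ along $\e$, compress it in this direction, and apply Lemma \ref{lem:slice} with the symbol $m_s$.

Let $\tilde\rho$ be the convolution of $\rho$ in the variable $z$ with the centered Gaussian density of variance $\ell^2$. This preserves $M$. By convexity (see \cite[Theorem 7.8]{LieLos} for the gradient), it does not increase $Q$, $D$ or $\int|\nabla_y\sqrt\rho|^2$. The Cauchy-Schwarz inequality gives $\int|\partial_z\sqrt{\tilde\rho}|^2\le M/(4\ell^2)$. Finally, $P$ decreases by at most
\[
\cR=\int_{\R^3}\min(1,\ell^2\xi_3^2)\,|\widehat\rho(\xi)|^2d\xi .
\]
Let $v(y,z)=\sqrt{\tilde\rho(y,z/s)}$. Then $D_{m_s}(v^2)=sD_m(\tilde\rho)$. The other integrals are also multiplied by $s$, except for $\int|\partial_zv|^2=s^{-1}\int|\partial_z\sqrt{\tilde\rho}|^2$. Lemma \ref{lem:slice} and \eqref{eq:bal} give
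\[
A\sqrt{\frac{gH(s)}{4\pi}}\le\cW_{m_s}(v)\le sM\Big(1+\frac M{4s^2\ell^2T}\Big)^{3/2}\Big(1-\frac{\cR}{2Q}\Big)_+^{-5/2}.
\]
Let $L=\log g$ in case (i) and $L=1$ in case (ii). By \eqref{eq:upfil}, $M^2\le CgL$. So \eqref{eq:tau} and \eqref{eq:apriori} give $\|n_{\omega_0}\|_\infty\le CL$ and $\min(T,Q)\geq cL^{-3/2}M$. Hence, for all $s,\ell>0$,
\begin{equation}\label{eq:key}
M\geq A\sqrt{\frac{gH(s)}{4\pi s^2}}\ \Big(1+\frac{CL^{3/2}}{s^2\ell^2}\Big)^{-3/2}\Big(1-CL^{3/2}\frac{\cR}M\Big)_+^{5/2}.
\end{equation}

It remains to estimate $\cR$, and we begin with the high frequencies. We have $\|\nabla\rho\|_1\le2\sqrt{MT}\le2M$ and $Q\le M$. Interpolating between $L^1$ and $L^{5/2}$ gives $\|\rho(\cdot+h)-\rho\|_2^2\le C|h|^{1/3}M$. Averaging over $|h|\le1/R$, we obtain
\begin{equation}\label{eq:high}
\int_{|\xi|\geq R}|\widehat\rho\,|^2\le CR^{-1/3}M.
\end{equation}

\subsubsection*{Case (i)}
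The hypothesis and \eqref{eq:cv} give $H(s)\geq cs^2\log(1/s)$ for small $s$, so $\Omega(\e)<0$ by Lemma \ref{lem:symbol}. Let $X=\{\xi\mid0<|\xi|\le R,\ \dist(\xi/|\xi|,F)\le\eta\}$. The orthogonal projection of $X$ on $\omega_0^\perp$ has area at most $CR^2\eta$. For $\zeta\in\omega_0^\perp$, the map $t\mapsto\widehat\rho(\zeta+t\omega_0)$ is the Fourier transform of a function bounded in modulus by $n_{\omega_0}$. Therefore
\[
\int_X|\widehat\rho\,|^2\le CR^2\eta\,\|n_{\omega_0}\|_2^2\le CR^2\eta LM.
\]
On the rest of the ball $|\xi|\le R$ we have $\xi_3^2\le CR^2\eta^{-k}m(\xi)$. Since $D\le M/g$, we arrive at
\[
\cR/M\le C\big(R^{-1/3}+R^2\eta L+\ell^2R^2\eta^{-k}g^{-1}\big).
\]
Choose $R=L^6$, $\eta=L^{-15}$, $\ell^2=gL^{-14-15k}$ and $s=L/\ell$. Then $\cR/M\le CL^{-2}$, and the last two factors in \eqref{eq:key} tend to $1$. Moreover $\log(1/s)\sim\frac12\log g$, so $H(s)/s^2\sim\pi|\Omega(\e)|\log g$ by \eqref{eq:conc}. We obtain
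\[
\Lambda(g)\geq\Big(\frac A2|\Omega(\e)|^{1/2}+o(1)\Big)\sqrt{g\log g}.
\]

\subsubsection*{Case (ii)}
Since $Z=\Gamma_\e$, for every $\eta>0$ we have $\omega_3^2\le\eta+C_\eta m(\omega)$ on $\Sp$. Hence $\cR/M\le CR^{-1/3}+C\ell^2R^2(\eta+C_\eta/g)$, which shows that $\cR/M\to0$ as $g\to\infty$ with $\ell$ fixed. In \eqref{eq:key} we let $g\to\infty$, then $\ell\to\infty$, then $s\to0$. As $H(s)/s^2\to J$, this gives $\liminf g^{-1/2}\Lambda(g)\geq A\sqrt{J/4\pi}$.

\subsection{The case where $Z$ is a pair of points}

By hypothesis, there is a positive definite quadratic form $q$ on $\R^2$ such that
\begin{equation}\label{eq:nondeg}
c\frac{|\xi_\perp|^2}{|\xi|^2}\le m(\xi)\le C\frac{|\xi_\perp|^2}{|\xi|^2},\qquad m(\xi)=(1+o(1))\frac{q(\xi_\perp)}{\xi_3^2}\quad\text{as }\frac{|\xi_\perp|}{|\xi_3|}\to0 .
\end{equation}
Let $u$ be almost optimal. By \eqref{eq:upsheet}, \eqref{eq:lowsheet} and \eqref{eq:apriori}, we have $cg^2\le M\le Cg^2$, $\tau\geq c$ and $T\geq cg^2$. In particular $B>0$. Fix $t>1$ and set $w=u(\cdot/t)$ and $\mu=g\,w(g\,\cdot)^2$. Since $\cF_g(u)=0$,
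\begin{equation}\label{eq:neg}
g^{-2}\cL_3(w)+\frac12D_m(\mu)=g^{-2}\cF_g(w)=-(t^3-t)g^{-2}T\le-c(t^3-t).
\end{equation}
The mass $\int\mu=t^3M/g^2$ and the interaction $D_m(\mu)=t^3D/g$ are bounded as $g\to\infty$. We will construct a random layered measure $\tilde\mu$, with the same mass as $\mu$, such that
\begin{equation}\label{eq:goal}
\Ex\,\cG(\tilde\mu)\le g^{-2}\cF_g(w)+o(1).
\end{equation}
By \eqref{eq:neg}, it follows that $B\le t^3M/g^2$ for large $g$. Letting $t\to1$ then gives $\liminf g^{-2}\Lambda(g)\geq B$.

Choose $h$ uniformly in $[g^{-1/2},2g^{-1/2}]$, then $a$ uniformly in $[0,h)$, and let $z_j=a+jh$ for $j\in\Z$. Fix a probability density $\phi$ in the Schwartz class of $\R^2$, with $\widehat\phi$ supported in the unit disc. Let $\eta=g^{-1/3}$ and $\phi_\eta=\eta^{-2}\phi(\cdot/\eta)$. We define
\[
N(y,z)=\int_{z-h/2}^{z+h/2}\mu(y,z')dz',\qquad n_j=N(\cdot,z_j),\qquad\tilde n_j=\phi_\eta\ast n_j,\qquad\tilde\mu=\sum_j\tilde n_j\otimes\delta_{z_j}.
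\]
Note that $\widehat N(\xi)=h\sinc(h\xi_3/2)\widehat\mu(\xi)$, where $\sinc r=r^{-1}\sin r$.

\subsubsection*{The local energy}
Let $v\in H^1(\R)$ be real, let $I$ be an interval, and let $\chi=\min(1,\dist(\cdot,\R\setminus I))$. Since $E_1$ is nonincreasing,
\[
E_1\Big(\int_Iv^2\Big)\le\cL_1(\chi v)\le\int_I\Big(|v'|^2-\frac12v^4+\frac25|v|^5\Big)+2\int_{I\cap\{\chi<1\}}\big(|v'|^2+v^2+v^4\big).
\]
We apply this to $v=w(gy,\cdot)$ and to the intervals of length $gh$ centered at $gz_j$, sum over $j$, and integrate in $y$. A given point lies within distance $1$ of an endpoint with probability at most $2g^{-1/2}$. Hence
\begin{equation}\label{eq:loc1}
\Ex\sum_j\int E_1(n_j)\le g^{-2}\cL_3(w)+Cg^{-1/2}.
\end{equation}
Next, writing $\Ex_a$ for the average over $a$ alone, we have
\[
\Ex_a\sum_j\|n_j-\tilde n_j\|_2^2=\frac h{(2\pi)^3}\int\sinc^2(h\xi_3/2)\,|1-\widehat\phi(\eta\xi_\perp)|^2\,|\widehat\mu|^2\le C\frac{\eta^2}hD_m(\mu)\le Cg^{-1/6}.
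\]
Indeed, by \eqref{eq:nondeg} the weight in front of $|\widehat\mu|^2$ is at most $Ch\,m(\xi)$ if $|\xi_3|\le|\xi_\perp|$, and at most $C\eta^2|\xi_\perp|^2/(h\xi_3^2)\le C\eta^2m(\xi)/h$ otherwise. Now \eqref{eq:Lip} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:loc2}
\Ex\sum_j\int|E_1(n_j)-E_1(\tilde n_j)|\le Cg^{-1/12}.
\end{equation}

\subsubsection*{The interaction}
For fixed $\xi$ and $h$, the number $\widehat{\tilde\mu}(\xi)$ is an $h$-periodic function of $a$. Its Fourier coefficients are $h^{-1}\widehat\phi(\eta\xi_\perp)\widehat N(\xi_\perp,\xi_3+2\pi l/h)$, $l\in\Z$. Parseval's identity and a translation of $\xi_3$ in each term give
\begin{equation}\label{eq:alias}
\Ex_aD_m(\tilde\mu)=\frac1{(2\pi)^3}\int|\widehat\phi(\eta\xi_\perp)|^2\,\Sigma(h\xi)\,|\widehat\mu(\xi)|^2d\xi,
\end{equation}
where
\[
\Sigma(\zeta)=\sinc^2(\zeta_3/2)\sum_{l\in\Z}m(\zeta_\perp,\zeta_3+2\pi l).
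\]
On the support of the integrand, $\zeta=h\xi$ satisfies $|\zeta_\perp|\le\theta^2$, where $\theta^2:=2g^{-1/6}$. We compare $\Sigma$ with $m$ by means of \eqref{eq:nondeg} and of the classical identity
\[
\sinc^2(\zeta_3/2)\sum_{l\in\Z}\frac1{(\zeta_3+2\pi l)^2}=\frac1{\zeta_3^2}.
\]
There are three cases, and the estimates are uniform in $\zeta$.
\begin{itemize}
\item If $|\zeta_3|\le\theta$, the terms $l\ne0$ add up to at most $C|\zeta_\perp|^2\le C\theta^2m(\zeta)$. So $\Sigma(\zeta)\le(1+C\theta^2)m(\zeta)$.
\item If $\dist(\zeta_3,2\pi\Z)>\theta$, the expansion in \eqref{eq:nondeg} applies to every term. So $\Sigma(\zeta)=(1+o(1))q(\zeta_\perp)/\zeta_3^2=(1+o(1))m(\zeta)$.
\item If $\dist(\zeta_3,2\pi\Z\setminus\{0\})\le\theta$, we still have $\Sigma(\zeta)\le C|\zeta_\perp|^2/\zeta_3^2\le Cm(\zeta)$.
\end{itemize}
For fixed $\xi$, the variable $h|\xi_3|$ is uniform on an interval $[r,2r]$. The third case cannot occur if $r<1$, and it has probability at most $C\theta$ if $r\geq1$. Since $m(h\xi)=m(\xi)$, averaging \eqref{eq:alias} over $h$ gives $\Ex D_m(\tilde\mu)\le(1+o(1))D_m(\mu)$. Together with \eqref{eq:loc1} and \eqref{eq:loc2}, this proves \eqref{eq:goal}.

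\subsection{Reduction to one layer}

Let $m(\xi)=q(\xi_\perp)/|\xi|^2$. Integrating in $\xi_3$ shows that $\cG(n\otimes\delta_0)$ is given by \eqref{eq:single}. Let $Y$ be a Cauchy random vector in $\R^2$, that is, $\Ex\,e^{iY\cdot\zeta}=e^{-|\zeta|}$. For a layered measure $\mu$, set $n_Y=\sum_jn_j(\cdot-z_jY)$. This function has the same mass as $\mu$, and $\widehat{n_Y}(\zeta)=\widehat\mu(\zeta,Y\cdot\zeta)$. Since $Y\cdot\zeta$ has the density $t\mapsto\pi^{-1}|\zeta|/(|\zeta|^2+t^2)$, we get $\Ex D_m(n_Y\otimes\delta_0)=D_m(\mu)$. By subadditivity, $\int E_1(n_Y)\le\sum_j\int E_1(n_j)$. Hence $\Ex\,\cG(n_Y\otimes\delta_0)\le\cG(\mu)$, and one layer suffices in \eqref{eq:B}. \qed

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app}

\subsubsection*{Proof of (a)}
Let $\nu_*=25/216$. By dilation,
\begin{equation}\label{eq:dil}
\frac{E_d(n)}n=\inf_{\|v\|_2=1}\Big(n^{-2/d}T-\frac12P+\frac25Q\Big),
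\end{equation}
which is nonincreasing in $n$. Spreading out $v$ shows that it is nonpositive. The minimum of $-r^2/2+2r^3/5$ on $\R_+$ is $-\nu_*$, attained at $r=5/6$. Taking $v$ close to $5/6$ times an indicator function gives the limit as $n\to\infty$.

Let $v$ have mass $n$ and $\cL_d(v)<0$. Then $T\le P/2$ and $Q\le5P/4$. By \eqref{eq:GN} we have $P\le Cn$, and also $P\le n^3$ if $d=1$ and $n>2\pi$ if $d=2$. In both cases $P\le Cn\min(1,\sqrt n)$. For $\tilde n<n$ we have $\cL_d(\sqrt{\tilde n/n}\,v)\le\cL_d(v)+(1-\tilde n/n)P$. This gives \eqref{eq:Lip} if $E_d(n)<0$. If $E_d(n)=0$, then $E_d(\tilde n)=0$ too.

\subsubsection*{Proof of (b)}
By \eqref{eq:dil}, $E_2$ is an infimum of affine functions, hence concave. By \eqref{eq:GN} it vanishes on $[0,2\pi]$, and for $n\geq2\pi$
\begin{equation}\label{eq:E2}
\frac{E_2(n)}n\geq\min_{p\geq0}\Big(-\frac12\Big(1-\frac{2\pi}n\Big)p+\frac25p^{3/2}\Big)=-\nu_*\Big(1-\frac{2\pi}n\Big)^3.
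\end{equation}
For $0<\nu<\nu_*$, the concave function $W_\nu(n)=\nu n+E_2(n)$ is therefore positive exactly on a bounded interval $(0,N_\nu)$. The endpoint $N_\nu>2\pi$ is continuous in $\nu$ and tends to infinity as $\nu\to\nu_*$. On $[0,N_\nu]$, $W_\nu$ lies above the piecewise affine function with values $0$, $2\pi\nu$, $0$ at the points $0$, $2\pi$, $N_\nu$. With $S(\nu)=4\int_0^{N_\nu}\sqrt{W_\nu}$, this and \eqref{eq:E2} give
\[
\frac{S(\nu)}\nu\geq\frac83N_\nu\sqrt{\frac{2\pi}\nu}\geq\frac83\sqrt{\frac{2\pi}{\nu_*}}\,N_\nu\Big(1-\frac{2\pi}{N_\nu}\Big)^{-3/2}\geq\frac43(20\pi)^{3/2}.
\]
In particular $S(\nu)/\nu\to\infty$ at both ends of $(0,\nu_*)$. By the same minorant and dominated convergence, $2\int_0^{N_\nu}nW_\nu(n)^{-1/2}dn$ is finite and continuous in $\nu$. By Tonelli's theorem it equals $S'(\nu)$. So the minimum $A$ is attained at some $\nu_0$, and $S'(\nu_0)=S(\nu_0)/\nu_0=A$.

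Let $n$ be admissible in the infimum of (b). Then $E_2(\max n)<0$, so $\max n=N_\nu$ for some $\nu\in(0,\nu_*)$. The usual Modica-Mortola estimate gives
\[
\nu\int_\R n>\int_\R\big(|n'|^2+W_\nu(n)\big)\geq2\int_\R\sqrt{W_\nu(n)}\,|n'|\geq S(\nu)\geq\nu A.
\]
Conversely, let $n$ be the even function that decreases from $n(0)=N_{\nu_0}$ to $0$ according to $|n'|^2=W_{\nu_0}(n)$. It has compact support, because $W_{\nu_0}^{-1/2}$ is integrable on $(0,N_{\nu_0})$. Its mass is $S'(\nu_0)=A$, and $\int(|n'|^2+E_2(n))=S(\nu_0)-\nu_0A=0$. For $t>1$, the function $n(\cdot/t)$ has mass $tA$ and negative energy. Both properties survive a small mollification.

\subsubsection*{Proof of (c)}
By continuity of $E_d$ and compactness, we can cover the support of $n$ by finitely many non-overlapping cubes $C_j$, and choose real $v_j\in C_c^\infty(\R^d)$ with $\|v_j\|_2=1$, such that
\[
\sum_j\int_{C_j}\cL_d\big(\sqrt{n(t)}\,v_j\big)dt\le\int E_d(n)+\frac\varepsilon2 .
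\]
Let $(\theta_j)$ be a smooth partition of unity on the support of $n$, with $\theta_j$ equal to the indicator function of $C_j$ outside a set of small measure. Set $\sigma(\cdot,t)=n(t)\sum_j\theta_j(t)v_j^2$. By convexity of $T$ and $Q$ in the density, $\cL_d(\sqrt{\sigma(\cdot,t)})$ is bounded above by a constant depending only on $n$ and the $v_j$. So the exceptional set costs at most $\varepsilon/2$ if its measure is small enough. Finally, $\sqrt\sigma$ is Lipschitz because every nonnegative $\sigma\in C_c^\infty$ satisfies $|\nabla\sigma|^2\le2\|\nabla^2\sigma\|_\infty\,\sigma$. \qed

\end{document}
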